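\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}

\begin{document}

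\title{Binding energies of negative ions in weak magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avron, Herbst and Simon showed that in a homogeneous magnetic field of any strength $B>0$ a neutral atom binds an extra electron in infinitely many states. We find the asymptotics of each binding energy as $B\to0$ for atoms, such as helium, which have a non-degenerate ground state and no negative ion at $B=0$. The largest binding energy obeys the expected $B^3$ law if and only if the electron--atom scattering length is finite and non-negative. Otherwise it is of order $B^2$ or $B$. The coefficients are computed in all cases.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

We study the bound states of the atomic Pauli Hamiltonian
\begin{equation}\label{eq:ham}
H_n(B):=\sum_{j=1}^n\Big(\big(\sigma_j\cdot(p_j+A(x_j))\big)^2-\frac Z{|x_j|}\Big)+\sum_{j<k}\frac1{|x_j-x_k|}
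\end{equation}
in $\bigwedge^nL_2(\R^3,\C^2)$. Here $p=-i\nabla$, $\sigma$ is the vector of Pauli matrices, the nuclear charge $Z$ is a positive integer, and $A(x)=\frac B2e_3\times x$ with $B\ge0$. Let $E_n(B):=\inf\spec H_n(B)$ and $N:=Z+1$. The essential spectrum of the negative ion $H_N(B)$ begins at $E_Z(B)$, and the electron affinity of the atom is
$$
\epsilon(B):=E_Z(B)-E_N(B).
$$

Some atoms, the noble gases among them, have no stable negative ion when $B=0$. Avron, Herbst and Simon \cite{AHS1,AHS3} discovered that this changes as soon as a field is present: for every $B>0$ the operator $H_N(B)$ has infinitely many eigenvalues below $E_Z(B)$. Their variational lower bound on the binding energy in a weak field is of order $B^3$, and the expectation that this is the true order for an ion like He$^-$ goes back to them. Later, Bezchastnov, Schmelcher and Cederbaum \cite{BSC} carried out a formal adiabatic calculation. They found the order $B^3$ for states of non-zero angular momentum, but the order $B^2$ for the ground state. To our knowledge, neither an asymptotic formula nor a matching upper bound has been proved for \eqref{eq:ham}.

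We decide this question for atoms with a non-degenerate ground state. The answer depends on the polarizability $2\gamma$ of the atom and on the electron--atom scattering length $a\in\R\cup\{\infty\}$, both taken at $B=0$. We prove that, as $B\to0+$,
\begin{equation}\label{eq:law}
\epsilon(B)=\big(1+O(B^{1/4})\big)\times
\begin{cases}
\dfrac{\pi^3\gamma^2}{128}\,B^3&\text{if}\ 0\le a<\infty,\\[1ex]
a^2B^2&\text{if}\ a<0,\\
\beta B&\text{if}\ a=\infty,
\end{cases}
\end{equation}
where $\beta\approx0.605$ is a universal constant. We also obtain the asymptotics of each excited state.

\bigskip

The reason for \eqref{eq:law} is the following. Write $x=(x_\perp,z)$, with polar coordinates $(\rho,\vartheta)$ for $x_\perp$. On functions with spin down the free Pauli operator acts as
$$
h:=(p+A)^2-B\ge0 .
$$
The equation $hf=0$ has the bounded, $z$-independent solutions
$$
\phi_m(x):=\Big(\frac B{2\pi\,m!}\Big)^{1/2}\Big(\frac{B\rho^2}2\Big)^{m/2}e^{-im\vartheta}e^{-B\rho^2/4},\qquad m=0,1,2,\dots,
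$$
which form an orthonormal basis of the lowest Landau level in $L_2(\R^2)$. An electron with binding energy $\kappa^2\ll B$ should be described by $\phi_me^{-\kappa|z|}$. Far from the atom it feels the potential $-\gamma|x|^{-4}$, so the one-dimensional weak coupling formula \cite{S} suggests that $2\kappa\approx\gamma\int|x|^{-4}|\phi_m|^2dx$. For $m\ge1$ this is of order $B^{3/2}$. For $m=0$ the integral diverges, because the electron enters the atom. There the constant $\phi_0(0)$ has to be replaced by a multiple of the zero-energy solution of the $N$-electron problem, which behaves like $1-a/|x|$ at infinity. This leads to $2\kappa\approx-4\pi a\,\phi_0(0)^2=-2aB$, which is possible only if $a<0$.

\bigskip

Our method comes from the work of Frank, Morozov and Vugalter \cite{FMV} on two-dimensional Pauli operators. Their idea is to read off a weakly coupled eigenvalue from the behavior of a zero-energy solution at infinity. They do so variationally, by joining this solution to an explicit decaying one and by using the non-negativity of the unperturbed operator for the lower bound. Here the small parameter is the field, and the two pieces to be joined solve different problems: a field-free many-body problem on the atomic scale and a magnetic one-body problem on the scale $B^{-1/2}$.

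Several other ingredients have precedents. The coefficients for $m\ge1$ agree with the formal result of \cite{BSC}. The laws $a^2B^2$ and $\beta B$ were found by Demkov and Drukarev \cite{DD} for one particle with a zero-range interaction. Hardy inequalities on the complement of virtual levels appear in \cite{W}. Our reduction to one electron is a Feshbach reduction. It uses the particle--hole embedding from the theory of the optical potential \cite{BS}, and a multipole expansion as in the theory of van der Waals forces \cite{AS}.

\subsection{Main results}

We use freely the HVZ theorem, Zhislin's inequality $E_Z(0)<E_{Z-1}(0)$, the IMS formula and the diamagnetic inequality \cite{CFKS,RS}. We impose the following condition at $B=0$.

\begin{assumption}\label{ass:atom}
The eigenvalue $E_Z(0)$ of $H_Z(0)$ is simple, and $H_N(0)$ has no eigenvalue in $(-\infty,E_Z(0)]$.
\end{assumption}

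Let $\Phi_0$ be the normalized ground state of $H_Z(0)$. By simplicity it is invariant under spatial rotations and under spin rotations, and it has a definite parity. Let $D=(D_1,D_2,D_3):=\sum_{j=1}^Zx_j$. Then $D_k\Phi_0\perp\Phi_0$, and we put
\begin{equation}\label{eq:gamma}
\gamma:=\big(D_3\Phi_0,(H_Z(0)-E_Z(0))^{-1}D_3\Phi_0\big)>0 .
\end{equation}
Let $\cA$ be $\sqrt N$ times the projection onto antisymmetric functions of $N$ electrons. We identify scalar functions on $\R^3$ with spinors of spin down, and write $\jx:=(1+|x|^2)^{1/2}$.

\begin{proposition}[Scattering length]\label{scatt}
Let Assumption \ref{ass:atom} hold. Consider the pairs $(a_0,a_1)\in\C^2$ for which $H_N(0)\Psi=E_Z(0)\Psi$ has an antisymmetric distributional solution with
$$
\Psi-\cA\big(\Phi_0\otimes(a_0-a_1\jx^{-1})\big)\in L_2 .
$$
These pairs form a one-dimensional space, and $a:=a_1/a_0\in\R\cup\{\infty\}$.
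\end{proposition}

The operator $H_N(B)$ commutes with the components $L_3$ and $S_3$ of the total angular momentum and the total spin. Let $\mathcal H_m$ be the subspace where $L_3=-m$ and $S_3=-1/2$, and let
\begin{equation}\label{eq:cm}
c_m:=\frac{\pi^2\gamma^2}{128}\Big(\frac{\Gamma(m-\frac12)}{m!}\Big)^2,\qquad m\ge1 .
\end{equation}

\begin{theorem}[Case of non-zero angular momentum]\label{main}
Let Assumption \ref{ass:atom} hold. For all sufficiently small $B>0$, only the subspaces $\mathcal H_m$ with $m\ge0$ contribute to the spectrum of $H_N(B)$ below $E_Z(B)$. Each of them contributes at most one simple eigenvalue $E_Z(B)-\epsilon_m(B)$; we put $\epsilon_m(B):=0$ if there is none. For $m\ge1$ one has $\epsilon_m(B)\le Cm^{-2}B^3$ with $C$ independent of $m$ and $B$. For each fixed $m\ge1$,
\begin{equation}\label{eq:m}
\epsilon_m(B)=c_mB^3\big(1+O(B^{1/4})\big)\qquad\text{as}\ B\to0+.
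\end{equation}
\end{theorem}

To treat $m=0$ we introduce, for $b>0$,
\begin{equation}\label{eq:xi}
\xi(b):=\int_0^\infty\big(M_b(t)-1\big)\frac{dt}{(4\pi t)^{3/2}},\qquad M_b(t):=\frac{2te^{-bt}}{1-e^{-2t}} .
\end{equation}
One has $\xi'<0$, $\xi(0+)=\infty$ and, since $M_2<1$, $\xi(2)<0$. Hence $\xi$ has a unique zero $\beta$, and $0<\beta<2$. In terms of the Hurwitz zeta function, $\xi(b)=\zeta(\frac12,\frac b2)/(4\sqrt2\,\pi)$.

\begin{theorem}[Case of zero angular momentum]\label{main0}
Let Assumption \ref{ass:atom} hold. Then for all sufficiently small $B>0$
\begin{equation}\label{eq:0}
\epsilon_0(B)=
\begin{cases}
0&\text{if}\ 0\le a<\infty,\\
a^2B^2\big(1+O(B^{1/4})\big)&\text{if}\ a<0,\\
\beta B\big(1+O(B^{1/4})\big)&\text{if}\ a=\infty.
\end{cases}
\end{equation}
\end{theorem}

The $c_m$ decrease strictly and the bound on $\epsilon_m$ is uniform. Therefore the two theorems imply \eqref{eq:law}. They also show that for fixed $k$ and small $B$ the $k$-th eigenvalue of $H_N(B)$ belongs to $\mathcal H_k$ if $0\le a<\infty$, and to $\mathcal H_{k-1}$ otherwise.

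\begin{remark}[Helium]
For $Z=2$ the eigenvalue $E_2(0)$ is simple, since the ground state without symmetry restrictions is unique and positive. In a recent preprint Liang \cite{L} proves that $E_3(0)=E_2(0)$ and that $H_3(0)$ has no ground state. This is the second half of Assumption \ref{ass:atom}, so both theorems apply to He$^-$. We do not prove the sign of $a$ for helium or for any other particular atom. Scattering data give $a>0$ for helium and neon, and $a<0$ for argon, krypton and xenon \cite{O}. With these signs, and granting Assumption \ref{ass:atom} for the heavier atoms, the $B^3$ law holds for He$^-$ and Ne$^-$ and fails for the other three ions.
\end{remark}

Simplicity of $E_Z(0)$ is used in an essential way, since it excludes a permanent quadrupole moment and several coupled channels. The nucleus is fixed throughout. We do not claim that the exponent $1/4$ in the remainders is optimal.

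\subsection{Weak field asymptotics for one-electron operators}

We shall deduce the theorems from a result on one electron in a non-local potential. Inner products and forms are antilinear in the first argument, and $U[f]:=U(f,f)$. Put
$$
w(x):=|x|^{-1/2}\jx^{-3/2},\qquad n(g):=\|\jx^{-1}wg\|+\|\jx^{-2}\nabla g\| .
$$
Note that $w\in L_2\cap L_3$ and $\jx^{-2}\le w\le\min\{|x|^{-1},|x|^{-2}\}$.

\begin{assumption}\label{ass:u}
$U$ is a rotation invariant Hermitian form on the space $\{f:wf\in L_2(\R^3)\}$ with the following properties.
\begin{enumerate}
\item[(a)] $|U(f,g)|\le C\|wf\|\|wg\|$.
\item[(b)] For some $\gamma>0$, $\ |U(f,g)+\gamma(f,\jx^{-4}g)|\le C\|wf\|\,n(g)$.
\item[(c)] $q[f]:=\|\nabla f\|^2+U[f]>0$ for all $0\ne f\in H^1(\R^3)$.
\end{enumerate}
\end{assumption}

By (a) we can write $U(f,g)=(f,Ug)$ with $Ug\in wL_2\subset L_1\cap L_{6/5}$. Let $\dot H^1$ be the space of all $g$ with $\nabla g,\ g/|x|\in L_2(\R^3)$, normed by $\|\nabla g\|$.

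\begin{proposition}[Zero-energy solution]\label{zero}
Under Assumption \ref{ass:u} the solutions $f\in\C+\dot H^1$ of $-\Delta f+Uf=0$ form a one-dimensional space of radial functions. A non-zero solution satisfies $f-(a_0-a_1\jx^{-1})\in L_2$ with $(a_0,a_1)\ne0$, and $a:=a_1/a_0\in\R\cup\{\infty\}$.
\end{proposition}

\begin{theorem}[Weak field asymptotics for one electron]\label{main1}
Let Assumption \ref{ass:u} hold, fix $\tau\in\R$, and let $T_m$ be the part of the form sum
$$
h+U+\tau B\jx^{-3}\qquad\text{in}\ L_2(\R^3)
$$
in the subspace $L_3=-m$. There is $B_0>0$, independent of $m$, such that for $0<B\le B_0$ the operator $T_m$ is non-negative if $m<0$, and its negative spectrum consists of at most one simple eigenvalue $-\epsilon_m(B)$ if $m\ge0$. With $\epsilon_m(B):=0$ if there is none, one has $\epsilon_m(B)\le Cm^{-2}B^3$ uniformly in $m\ge1$, and \eqref{eq:m} and \eqref{eq:0} hold.
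\end{theorem}

In Section \ref{sec:one} we construct the zero-energy solution, build trial functions from it, and show that they cannot be improved to leading order. In Section \ref{sec:many} we enclose the eigenvalues of the ion between those of two operators as in Theorem \ref{main1}.

Throughout, $B$ is sufficiently small. The constants in $\lesssim$ and $O(\cdot)$ are independent of $B$, of the parameter $\kappa$ below, and of the functions being estimated.

\section{Proof of Theorem \ref{main1} and Proposition \ref{zero}}\label{sec:one}

\subsection{The zero-energy solution}

Since $|x|w\to0$ at zero and at infinity, $g\mapsto wg$ is compact from $\dot H^1$ to $L_2$. By density $q\ge0$ on $\dot H^1$. Hence the functions $g\in\dot H^1$ with $q[g]=0$ are exactly the solutions in $\dot H^1$, and $q$ is coercive on their orthogonal complement.

\begin{proof}[Proof of Proposition \ref{zero}]
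Let $f=a_0+g$, $g\in\dot H^1$, be a solution and put $a_1:=U(1,f)/4\pi$. Then $g$ is the Newton potential of $-Uf$, so that
$$
g(x)+\frac{a_1}{|x|}=-\frac1{4\pi}\int\Big(\frac1{|x-y|}-\frac1{|x|}\Big)(Uf)(y)\,dy .
$$
The kernel $(|x-y|^{-1}-|x|^{-1})|y|^{-2}$ defines a bounded operator in $L_2$, by Schur's test with the function $|x|^{-3/2}$. As $|y|^2Uf\in L_2$, we get $g+a_1\jx^{-1}\in L_2$. If $a_0=a_1=0$, then $f\in H^1$, and $f=0$ by (c). So a solution is determined by $(a_0,a_1)$, and by rotation invariance it is radial.

Suppose there is a solution $f_*\ne0$ with $a_0=0$. Then $U(f_*,1)\ne0$. Testing the equation of any solution $a_0+g$ with $f_*$ gives $a_0U(f_*,1)=0$. Hence all solutions are multiples of $f_*$, and $a=\infty$. If there is no such $f_*$, then $q$ is coercive on $\dot H^1$, and there is exactly one solution $f_0=1+g_0$ with $g_0\in\dot H^1$. Testing its equation with $g_0$ gives
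\begin{equation}\label{eq:4pia}
\|\nabla g_0\|^2+U[f_0]=U(1,f_0)=4\pi a,
\end{equation}
so $a$ is real.
\end{proof}

If $a=\infty$ we put $\mu:=-\Delta f_*=-Uf_*$ and normalize $f_*$ by $\int\mu\,dx=1$. We define $g_1$ by
$$
g_0=-a\jx^{-1}+g_1\quad\text{if}\ a\ne\infty,\qquad f_*=(4\pi|x|)^{-1}+g_1\quad\text{if}\ a=\infty .
$$
In both cases
\begin{equation}\label{eq:g1}
g_1\in L_2(\R^3),\qquad|x|\nabla g_1,\ |x|^2\Delta g_1\in L_2(\{|x|>1\}).
\end{equation}
The statement on $\Delta g_1$ follows from the equation. The one on $\nabla g_1$ follows from the other two by interior estimates on dyadic annuli.

\subsection{The upper bound}

Let $\cQ_m$ be the part of the form domain of $h$ where $L_3=-m$. Let $\Pi$ be the projection onto the lowest Landau level in the variable $x_\perp$, and put
$$
\cN_m:=\{g\in\cQ_m:\ (\Pi g)(\cdot,0)=0\}.
$$
This subspace equals $\cQ_m$ if $m<0$ and has codimension one if $m\ge0$. For $\kappa>0$ we write
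$$
W:=U+\tau B\jx^{-3},\qquad s:=h+\kappa^2+W .
$$
With $w_B^2:=w^2+B\jx^{-3}\lesssim|x|^{-2}$, Assumption \ref{ass:u} implies
\begin{equation}\label{eq:W}
|W(f,g)|\lesssim\|w_Bf\|\|w_Bg\|,\qquad|U(f,g)|\lesssim\big\|f/|x|\big\|\,n(g).
\end{equation}
For $m\ge0$ and $F_m:=\phi_me^{-\kappa|z|}$ one has $(h+\kappa^2)F_m=2\kappa\phi_m\delta(z)$. Therefore
\begin{equation}\label{eq:orth}
(h+\kappa^2)[F_m]=2\kappa,\qquad(h+\kappa^2)(g,F_m)=0\quad\text{for}\ g\in\cN_m .
\end{equation}
Integrating first in $z$ one finds, for $m\ge1$,
\begin{equation}\label{eq:int}
\gamma\int_{\R^3}\frac{|\phi_m|^2}{|x|^4}\,dx=2\sqrt{c_m}\,B^{3/2},\qquad\int_{\R^3}\frac{|\phi_m|^2}{|x|^3}\,dx=\frac Bm .
\end{equation}

We fix a large constant $C_0$ and distinguish three cases:
\begin{enumerate}
\item[(I)] $m\ge1$ is fixed and $0<\kappa\le C_0B^{3/2}$;
\item[(II)] $m=0$, $a\ne\infty$ and $0<\kappa\le C_0B$;
\item[(III)] $m=0$, $a=\infty$ and $\kappa^2=bB$ with $\beta/2\le b\le2$.
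\end{enumerate}
In these cases we let $\delta_B$ denote $B$, $\ |a|B^{1/4}+B^{1/2}$ and $B^{1/2}$, respectively.

\begin{proposition}\label{trial}
In each case there is $f_\kappa\in\cQ_m$ with
\begin{equation}\label{eq:energy}
s[f_\kappa]=
\begin{cases}
2\kappa-2\sqrt{c_m}\,B^{3/2}+O(B^{7/4})&\text{\rm(I)},\\
\frac{4\pi\kappa}B\big(1+O(B^{1/4})\big)+4\pi a+\gamma\Theta+O(a^2B^{1/2}+B^{3/4})&\text{\rm(II)},\\
-\xi(b)B^{1/2}+O(B^{3/4})&\text{\rm(III)},
\end{cases}
\end{equation}
where $B^{1/2}\lesssim\Theta\lesssim B^{1/2}$. Moreover,
\begin{equation}\label{eq:resid}
|s(g,f_\kappa)|\lesssim\delta_B\big\|g/|x|\big\|
\end{equation}
for all $g\in\cN_m$ in cases {\rm(I)} and {\rm(II)}, and for all $g\in\cQ_0$ in case {\rm(III)}.
\end{proposition}

\begin{proof}
\emph{Case (I).} Take $f_\kappa:=F_m$. Since $|F_m|\lesssim B|x|$ and $|\nabla F_m|\lesssim B$, we have $n(F_m)\lesssim B$. By \eqref{eq:int}, $\|w_BF_m\|\lesssim B^{3/4}$. Thus \eqref{eq:resid} follows from \eqref{eq:W} and \eqref{eq:orth}, and Assumption \ref{ass:u}(b) gives
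$$
s[F_m]=2\kappa-\gamma\int\jx^{-4}|F_m|^2dx+O(B^{7/4}).
$$
Replacing $\jx^{-4}$ by $|x|^{-4}$ changes the integral by $O(B^2)$. Replacing $e^{-2\kappa|z|}$ by $1$ then changes it by at most $2\kappa B/m$. Now use \eqref{eq:int}.

\emph{Case (II).} Fix a smooth radial function $0\le\chi_1\le1$ which equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$, and let $\chi(x):=\chi_1(B^{1/2}x)$. Put
$$
F:=e^{-B\rho^2/4-\kappa|z|}=(2\pi/B)^{1/2}F_0,\qquad f_\kappa:=F+\chi g_0 .
$$
Then $f_\kappa=f_0+d-e$ with $d:=F-1$ and $e:=(1-\chi)g_0$. By \eqref{eq:g1},
\begin{equation}\label{eq:e}
\|\nabla g_0\|_{L_2(|x|>B^{-1/2})}+\big\|e/|x|\big\|+\|\nabla e\|+\big\||x|\Delta e\big\|+B^{1/2}\|\chi g_0\|\lesssim\delta_B .
\end{equation}
Also $|d|\lesssim\min\{1,B\jx^2\}$ and $|\nabla d|\lesssim\min\{B^{1/2},B\jx\}$. It follows that
\begin{equation}\label{eq:d}
n(d)+\|we\|\lesssim B^{3/4}.
\end{equation}
On $\cQ_0$ we have $h+\kappa^2=-\Delta+\nu$, where $\nu:=B^2\rho^2/4-B+\kappa^2$ is $O(B)$ on the support of $\chi$. Since $-\Delta(\chi g_0)=-Uf_0+\Delta e$, we obtain from \eqref{eq:orth}, for $g\in\cN_0$,
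\begin{equation}\label{eq:sg}
s(g,f_\kappa)=(g,\Delta e+\nu\chi g_0)+U(g,d-e)+\tau B(g,\jx^{-3}f_\kappa).
\end{equation}
Now \eqref{eq:W}, \eqref{eq:e} and \eqref{eq:d} give \eqref{eq:resid}.

We turn to the energy. By \eqref{eq:orth}, $(h+\kappa^2)[F]=4\pi\kappa/B$. By \eqref{eq:e},
$$
(h+\kappa^2)[\chi g_0]=\|\nabla g_0\|^2+O(\delta_B^2).
$$
The support of $\chi$ has volume $O(B^{-3/2})$, so by the Schwarz inequality
$$
(h+\kappa^2)(\chi g_0,F)=(\partial_z(\chi g_0),\partial_zF)+\kappa^2(\chi g_0,F)=O(\kappa B^{-3/4}).
$$
Next, $B\|\jx^{-3/2}f_\kappa\|^2=O(B|\ln B|)$. Finally, Assumption \ref{ass:u}(b), \eqref{eq:W} and \eqref{eq:d} give
\begin{align*}
U[f_\kappa]&=U[f_0]+2\re U(1,d)+U[d]+O(B^{3/4})\\
&=U[f_0]+\gamma\Theta+O(B^{3/4}),\qquad\Theta:=\int\jx^{-4}(1-F^2)\,dx .
\end{align*}
The bounds on $\Theta$ hold because $0\le1-F^2\le2|d|$ everywhere and $1-F^2\ge1-e^{-1/2}$ for $\rho\ge B^{-1/2}$. Adding the terms and using \eqref{eq:4pia} we get \eqref{eq:energy}.

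\emph{Case (III).} The outer solution is now the Green's function $G\in L_2$, defined by $(h+\kappa^2)G=\delta_0$. By Mehler's formula \cite{AHS2}, $G(x)=B^{1/2}G_1(B^{1/2}x)$ with
$$
G_1(x)=\int_0^\infty e^{-|x|^2/4t}\,M_b(t)\,e^{-\rho^2(\coth t-1/t)/4}\frac{dt}{(4\pi t)^{3/2}} .
$$
Here $|M_b(t)-1|\lesssim\min\{t,1\}$ and $0\le\coth t-1/t\le\min\{t,1\}$. Without its second and third factor the integrand integrates to $(4\pi|x|)^{-1}$. Hence $0<G_1\lesssim|x|^{-1}$, and for $|x|\le1$
$$
\Big|G_1(x)-\frac1{4\pi|x|}-\xi(b)\Big|\lesssim\int_0^\infty\min\{t,1\}\Big(\min\Big\{1,\frac{|x|^2}t\Big\}+|x|^2\Big)\frac{dt}{t^{3/2}}\lesssim|x| .
$$
So $d:=G-(4\pi|x|)^{-1}$ satisfies $|d-\xi(b)B^{1/2}|\lesssim\min\{B^{1/2},B|x|\}$, and
\begin{equation}\label{eq:d3}
\|wd\|\lesssim B^{1/2},\qquad\big\|w\big(d-\xi(b)B^{1/2}\big)\big\|\lesssim B^{3/4}.
\end{equation}
We put $f_\kappa:=G+\chi g_1=f_*+d-e$, where $e:=(1-\chi)g_1$. By \eqref{eq:g1}, $\||x|^2\Delta e\|\lesssim1$ and $\|we\|\lesssim B$. The point sources of $G$ and $g_1$ cancel, and
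$$
(h+\kappa^2)f_\kappa=\mu+\Delta e+\nu\chi g_1
$$
as distributions. The right side lies in the dual of the form domain, $f_\kappa\in L_2$, and $h$ is essentially self-adjoint on $C_0^\infty$. Therefore $f_\kappa\in\cQ_0$. Since $\mu=-Uf_*$, formula \eqref{eq:sg} holds for all $g\in\cQ_0$, with $g_1$ in place of $g_0$. This gives \eqref{eq:resid}.

Now take $g=f_\kappa$ in that formula. Since $|f_\kappa|\lesssim|x|^{-1}+|g_1|$, the first term is $O(B^{3/4})$ and the third is $O(B)$. By \eqref{eq:d3} the second equals
$$
U(f_*,d)+O(B)=-(\mu,d)+O(B)=-\xi(b)B^{1/2}+O(B^{3/4}).
$$
This completes the proof.
\end{proof}

Let $\kappa_*$ denote $\sqrt{c_m}B^{3/2}$ in case (I), $|a|B$ in case (II) with $a<0$, and $(\beta B)^{1/2}$ in case (III). If $C$ is large, then $s[f_\kappa]<0$ for $\kappa=\kappa_*(1-CB^{1/4})$. In these cases, therefore,
\begin{equation}\label{eq:upper}
\inf\spec T_m<-\kappa_*^2(1-CB^{1/4})^2 .
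\end{equation}

\subsection{The lower bound}

We show that $s$ is coercive on a complement of the trial function. The starting point is that on $\cN_m$ the form $h$ behaves like the three-dimensional Dirichlet integral, uniformly in $B$ and $m$.

\begin{lemma}\label{hardy}
For $g\in\cN_m$ one has $\|g/|x|\|^2\le10\,h[g]$. Moreover, let $B_i\to0$ and let $g_i\in\cN_{m_i}$, for the field $B_i$, satisfy $h[g_i]\to\ell<\infty$. Then there is $g\in\dot H^1$ with $\|\nabla g\|^2\le\ell$ such that $wg_i\to wg$ in $L_2$ along a subsequence.
\end{lemma}

\begin{proof}
With $g^\perp:=g-\Pi g$ we have $h[g]=\|\partial_z\Pi g\|^2+h[g^\perp]$. The one-dimensional Hardy inequality gives $\|\Pi g/z\|^2\le4\|\partial_z\Pi g\|^2$. Since $h[g^\perp]\ge2B\|g^\perp\|^2$, the diamagnetic and Hardy inequalities give
$$
\big\|g^\perp/|x|\big\|^2\le4\|(p+A)g^\perp\|^2\le6h[g^\perp].
$$
The first claim follows.

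Given a ball and $\eta>0$, choose $0\le\chi\le1$ in $C_0^\infty$, equal to $1$ on the ball, with $|x||\nabla\chi|\le\eta$. From $h[f]=\|\sigma\cdot(p+A)f\|^2$ and the first claim we get $h[\chi g_i]\le(1+\sqrt{10}\,\eta)^2h[g_i]$. The norms $\|\chi g_i\|$ are bounded and $A\to0$ uniformly on the support of $\chi$. Hence $\limsup\|\nabla(\chi g_i)\|^2\le(1+\sqrt{10}\,\eta)^2\ell$. A subsequence therefore converges weakly in $H^1_\loc$ to some $g$ with $\|\nabla g\|^2\le\ell$ and $g/|x|\in L_2$. Rellich's theorem and the vanishing of $|x|w$ at zero and infinity give $wg_i\to wg$.
\end{proof}

\begin{lemma}\label{coerc}
Suppose that $m\ne0$ or $a\ne\infty$. Then $h[g]+W[g]\gtrsim h[g]$ for all $g\in\cN_m$. The constant and the smallness of $B$ are uniform in $m$.
\end{lemma}

\begin{proof}
Otherwise there are $B_i\to0$ and $g_i\in\cN_{m_i}$ with $h[g_i]=1$ and $\limsup W[g_i]\le-1$. The limit $g$ from Lemma \ref{hardy} satisfies $U[g]\le-1$ and $\|\nabla g\|\le1$. Thus $g\ne0$ and $q[g]=0$, so $a=\infty$ and $g$ is radial. But then all $m_i\ne0$, so the average of $g$ over rotations about the $z$-axis vanishes. This is a contradiction.
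\end{proof}

In the remaining case we need a different subspace. With $F$ as in case (II), each $f\in\cQ_0$ is uniquely of the form $f=c(f)F+g$ with $g\in\cN_0$. The functional $c(\cdot)$ does not depend on $\kappa$.

\begin{lemma}\label{coerc2}
Let $a=\infty$. There is $K>0$ such that for $0<\kappa^2\le C_0B$ and all $f$ in $\cN_*:=\{f\in\cQ_0:(\mu,f)=-Kc(f)\}$ one has
$$
s[f]\gtrsim\|w_Bf\|^2+(h+\kappa^2)[f].
$$
\end{lemma}

\begin{proof}
Let $c\in\C$ and $g=\theta f_*+g'\in\dot H^1$, where $(\mu,g')=(\nabla f_*,\nabla g')=0$. Since $U(1,f_*)=-1$ and $q[g]=q[g']\gtrsim\|\nabla g'\|^2$, we have
$$
q[c+g]\ge C^{-1}\|\nabla g'\|^2-C|c|^2-2\re(\bar c\,\theta).
$$
The condition $(\mu,c+g)=-Kc$ means that $\theta=-(K+1)c/\|\nabla f_*\|^2$. We fix $K$ so large that under this condition $q[c+g]>0$ unless $c=0$ and $g=0$.

We claim that $s[f]\gtrsim|c|^2+h[g]$ for $f=cF+g\in\cN_*$. If not, there is a sequence with $B_i\to0$, $|c_i|^2+h[g_i]=1$ and $\limsup s[f_i]\le0$. Along a subsequence $c_i\to c$, $h[g_i]\to\ell$ and, by Lemma \ref{hardy}, $wf_i\to w(c+g)$. In particular $(\mu,c+g)=-Kc$. By \eqref{eq:orth}, $s[f_i]\ge h[g_i]+W[f_i]$, and the term with $\tau$ is $O(B_i|\ln B_i|)$. Hence
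$$
q[c+g]\le\ell+U[c+g]\le0 .
$$
This forces $c=0$, $g=0$ and then $\ell=0$, contradicting $|c|^2+\ell=1$.

The claim and Lemma \ref{hardy} give $\|w_Bf\|^2\lesssim s[f]$. By \eqref{eq:W}, also $(h+\kappa^2)[f]=s[f]-W[f]\lesssim s[f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{First step. The case $m\ne0$ or $a\ne\infty$.} By Lemma \ref{coerc}, $T_m\ge0$ for $m<0$, and for $m\ge0$ the negative spectral subspace has dimension at most one. Suppose that $-\kappa^2<0$ is an eigenvalue. The eigenfunction is not in $\cN_m$, so we may take it to be $F_m+g$ with $g\in\cN_m$. By \eqref{eq:W}, \eqref{eq:orth} and Lemmas \ref{hardy} and \ref{coerc},
$$
0=s[F_m+g]\ge2\kappa-C\|w_B\phi_m\|^2
$$
with $C$ independent of $m$. Hence $\kappa\lesssim B$ if $m=0$ and, by \eqref{eq:int}, $\kappa\lesssim B^{3/2}/m$ if $m\ge1$. This is the uniform bound, and it places us in case (I) or (II).

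We have $f_\kappa\notin\cN_m$. In case (II) this follows from Lemma \ref{hardy}, since $h[f_\kappa]$ stays bounded while $\|f_\kappa/|x|\|\to\infty$. So a multiple of the eigenfunction has the form $f_\kappa+g$ with $g\in\cN_m$. By \eqref{eq:resid} and the same two lemmas,
\begin{equation}\label{eq:lower}
0=s[f_\kappa+g]\ge s[f_\kappa]-C\delta_B^2 .
\end{equation}
The term $C\delta_B^2$ can be absorbed in the remainder in \eqref{eq:energy}. In case (I), and in case (II) with $a<0$, we obtain $\kappa\le\kappa_*(1+CB^{1/4})$. Together with \eqref{eq:upper} this gives the asymptotics. In case (II) with $a\ge0$ the right side of \eqref{eq:lower} is positive, because of $4\pi a$ if $a>0$ and because of $\gamma\Theta$ if $a=0$. So there is no negative eigenvalue in that case.

\emph{Second step. The case $m=0$, $a=\infty$.} On $\cQ_0$ we have $h\ge-\Delta-B$, so $T_0\ge-(1+|\tau|)B$. Letting $\kappa\to0$ in Lemma \ref{coerc2} shows that the form of $T_0$ is non-negative on $\cN_*$. Hence the negative spectral subspace has dimension at most one.

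Let $\kappa$ be as in case (III). Then $f_\kappa\notin\cN_*$, since $s[f_\kappa]\to0$ while $\|wf_\kappa\|\to\|wf_*\|$. Moreover, $h+\kappa^2\ge\min\{1,b\}(p+A)^2$, so Lemma \ref{coerc2} gives $s[g]\gtrsim\|g/|x|\|^2$ on $\cN_*$. By Proposition \ref{trial},
$$
s[f_\kappa+g]\ge-\xi(b)B^{1/2}-CB^{3/4}\qquad\text{for all}\ g\in\cN_* .
$$
Since $\xi'(\beta)<0$, this is positive for $b=\beta+C'B^{1/4}$ with $C'$ large. Thus $T_0\ge-bB$ for this $b$. Together with \eqref{eq:upper} this completes the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main0}}\label{sec:many}

In this section Assumption \ref{ass:atom} holds and $B=0$ is allowed. We write $X=(x_1,\dots,x_Z)$ and $x=x_N$. Sums over spins are included in the integrals.

\subsection{Stability in a weak field}

The stability of atomic eigenvalues in a weak field is known \cite{AHS3}. We include a proof of the version we need, since the argument is used again in Lemma \ref{gap}.

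\begin{lemma}\label{core}
There is $0<\delta\le1$ such that for small $B$ the number $E_Z(B)=E_Z(0)+O(B^2)$ is a simple eigenvalue at distance at least $\delta$ from the rest of the spectrum of $H_Z(B)$. Its normalized eigenfunction $\Phi_B$ has $L_3=S_3=0$ and a definite parity. With a suitable phase, for every $k$,
\begin{equation}\label{eq:phi}
\|\jX^k\Phi_B\|_{H^2}\le C_k,\qquad\|\jX^k(\Phi_B-\Phi_0)\|_{H^2}\le C_kB .
\end{equation}
\end{lemma}

\begin{proof}
For $n$ electrons and $r\ge1$ take a partition of unity $\sum_{k=0}^nj_k^2=1$ with $|\nabla j_k|\lesssim1/r$. We choose $j_0$ symmetric and supported where all $|x_i|\le2r$. For $k\ge1$ we choose $j_k$ supported where $|x_k|\ge r$ and symmetric in the other variables. The Pauli operator and the repulsion are non-negative, so the IMS formula gives, for normalized $\psi$,
\begin{equation}\label{eq:ims}
H_n(B)[\psi]\ge H_n(B)[j_0\psi]+\sum_{k=1}^nH^{(k)}_{n-1}(B)[j_k\psi]-C/r .
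\end{equation}
Here $H_{n-1}^{(k)}$ acts on all electrons but the $k$-th.

Let $B_i\to0$ and let $\psi_i$ be normalized with bounded energies. A subsequence converges weakly in $L_2$ and in $H^1_\loc$ to some $\psi\in H^1$. For fixed $r$,
\begin{equation}\label{eq:lsc}
\|j_0\psi_i\|\to\|j_0\psi\|,\qquad\liminf H_n(B_i)[j_0\psi_i]\ge H_n(0)[j_0\psi],
\end{equation}
and $j_0\psi\to\psi$ in $H^1$ as $r\to\infty$. Hence
\begin{equation}\label{eq:lsc2}
\liminf H_n(B_i)[\psi_i]\ge H_n(0)[\psi]+(1-\|\psi\|^2)\liminf E_{n-1}(B_i).
\end{equation}
Starting from $E_0=0$ and using $E_{n-1}(0)\ge E_n(0)$, we get by induction that $\liminf_{B\to0}E_n(B)\ge E_n(0)$ for all $n$.

Now apply \eqref{eq:lsc2} with $n=Z$ and $\psi_i\perp\Phi_0$. By Zhislin's inequality and simplicity, there is $\delta>0$ such that for small $B$ the form $H_Z(B)$ is at least $E_Z(0)+2\delta$ on $\Phi_0^\perp$. By \eqref{eq:ims} the same holds on functions supported outside a large ball. Agmon's argument \cite{A} then shows that normalized eigenfunctions with eigenvalue below $E_Z(0)+\delta$ decay exponentially in the $L_2$ sense, uniformly in $B$. We have
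$$
H_Z(B)=H_Z(0)+B(L_3+2S_3)+\tfrac14B^2\textstyle\sum_j\rho_j^2 ,
$$
so $\|(H_Z(B)-E_Z(0))\Phi_0\|\lesssim B^2$. This proves the spectral statements and $\|\Phi_B-\Phi_0\|\lesssim B^2$. In particular $\Phi_B$ has the quantum numbers of $\Phi_0$. By the Schwarz inequality and the uniform decay, $\|\jX^k(\Phi_B-\Phi_0)\|\le C_kB$. Finally, \eqref{eq:phi} follows by elliptic regularity from the equation for $\Phi_0$ and from
$$
(H_Z(0)-E_Z(0))(\Phi_B-\Phi_0)=\big(E_Z(B)-E_Z(0)-\tfrac14B^2\textstyle\sum_j\rho_j^2\big)\Phi_B ,
$$
since the Coulomb potentials are infinitesimally bounded relative to $-\Delta$.
\end{proof}

For $f\in L_2(\R^3,\C^2)$ let $Jf:=\cA(\Phi_B\otimes f)$.

\begin{lemma}\label{gap}
There is $\delta_1>0$ with $H_N(B)-E_Z(B)+JJ^*\ge\delta_1$ for small $B$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be the projection onto $\Phi_B$ in all electrons but the $k$-th. For antisymmetric $\psi$ we have $\|J^*\psi\|^2=\sum_k\|\pi_k\psi\|^2$. By Lemma \ref{core}, $H_Z^{(k)}(B)-E_Z(B)\ge\delta-\pi_k$ and $\|[\pi_k,j_k]\|\lesssim1/r$. So \eqref{eq:ims} gives, for normalized $\psi$,
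$$
(H_N(B)-E_Z(B)+JJ^*)[\psi]\ge(H_N(B)-E_Z(B))[j_0\psi]+\delta(1-\|j_0\psi\|^2)-C/r .
$$
If the lemma were false, \eqref{eq:lsc} would produce $\psi\in H^1$ with $\|\psi\|\le1$ and
$$
(H_N(0)-E_Z(0))[\psi]+\delta(1-\|\psi\|^2)\le0 .
$$
By Assumption \ref{ass:atom} and the HVZ theorem the first term is positive unless $\psi=0$. This is a contradiction.
\end{proof}

\subsection{Reduction to one electron}

In this subsection $H_N(B)$ is restricted to $S_3=-1/2$, and $f,g$ have spin down. Because of the exclusion principle $J$ is not an isometry, and we complete it to one. With $X'=(x_1,\dots,x_{Z-1})$ let
$$
(J'f)(X'):=\sqrt Z\int\overline{\Phi_B(X',x)}f(x)\,dx .
$$
Expanding the antisymmetrization shows that $\|Jf\|^2+\|J'f\|^2=\|f\|^2$. In the direct sum of the $N$-electron and the $(Z-1)$-electron space we define
$$
Vf:=(Jf,J'f),\qquad P:=1-VV^*,\qquad\bH:=(H_N(B)-E_Z(B))\oplus3 .
$$
Then $V$ is an isometry and $P$ is an orthogonal projection. The second summand of $\bH$ adds no negative spectrum. We attach a subscript $B$ or $0$ to these operators when needed. For $\eta=(\psi,\omega)$ let $\|\eta\|_B^2:=\|\eta\|^2+\sum_j\|(p_j+A(x_j))\psi\|^2$. Since $\|J^*\psi\|^2\le2\|V^*\eta\|^2+2\|\omega\|^2$, Lemma \ref{gap} and the form boundedness of the Coulomb potentials give
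\begin{equation}\label{eq:coercH}
\|\eta\|_B^2\lesssim\bH[\eta]+2\|V^*\eta\|^2 .
\end{equation}

Put $v(x):=-Z|x|^{-1}1_{|x|<1}$ and $I(X,x):=\sum_{j\le Z}|x-x_j|^{-1}-Z|x|^{-1}1_{|x|\ge1}$. For $f\in\dom h$ we have
\begin{equation}\label{eq:inter}
\bH Vf=V(h+v)f+Yf,\qquad Yf:=\big(\cA(I\,\Phi_B\otimes f),\ J'(3-h-v)f\big).
\end{equation}
The second component of $Y$ is an integral operator with kernel $\sqrt Z\,\overline{(3-h-v)_x\Phi_B}$, which is controlled by \eqref{eq:phi}. For the first component we use the dipole approximation
\begin{equation}\label{eq:dipole}
\big\|\big(I(\cdot,x)-\jx^{-3}x\cdot D\big)\Omega\big\|\lesssim\jx^{-3}\|\jX^4\Omega\|_{H^1},
\end{equation}
valid for functions $\Omega$ of $X$. It follows from Taylor's formula where $|x|\ge1$ and all $|x_j|\le|x|/2$, and from Hardy's inequality elsewhere. Let $\Lambda$ be multiplication by $(1+|X|^2+|x|^2)^{1/2}$ in the first summand and by $1$ in the second. Then \eqref{eq:phi} and \eqref{eq:dipole} give, for $0\le t\le1/2$,
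\begin{equation}\label{eq:Y}
\begin{gathered}
\|\Lambda^tYf\|\lesssim\|\jx^{t-2}f\|,\\
\|(Y_B-Y_0)f\|\lesssim B\|\jx^{-2}f\|,\qquad\|V_B-V_0\|\lesssim B .
\end{gathered}
\end{equation}

In particular $Y$ is bounded. By \eqref{eq:inter} and its adjoint, $P$ preserves $\dom\bH$ and has a bounded commutator with $\bH$. Thus $P\bH P$ is self-adjoint in the range of $P$, and it is uniformly positive there by \eqref{eq:coercH}. For $\kappa\ge0$ put
$$
R(\kappa):=P(P\bH P+\kappa^2)^{-1}P,\qquad U_{B,\kappa}:=v+V^*Y-Y^*R(\kappa)Y .
$$
For $\eta=P\eta$, completing the square gives
\begin{equation}\label{eq:schur}
(\bH+\kappa^2)[Vf+\eta]=(h+\kappa^2+U_{B,\kappa})[f]+(\bH+\kappa^2)[\eta+R(\kappa)Yf].
\end{equation}
All these operators respect spatial rotations about the $z$-axis, and all spatial rotations if $B=0$.

\begin{lemma}\label{weight}
Let $\eta=R(0)u$. Then $\bH\eta=u+Vf'$ with $\|f'\|+\|\eta\|_B\lesssim\|u\|$. Moreover, $\|\Lambda^{1/2}\eta\|_B\lesssim\|\Lambda^{1/2}u\|$.
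\end{lemma}

\begin{proof}
Since $V^*\eta=0$, the adjoint of \eqref{eq:inter} gives $V^*\bH\eta=Y^*\eta$. So the equation holds with $f':=Y^*\eta-V^*u$, and the first bound follows from \eqref{eq:coercH}. By \eqref{eq:phi} and \eqref{eq:Y} we have $\|\jx^{1/2}f'\|\lesssim\|\Lambda^{1/2}u\|$, and hence $\|\Lambda^{1/2}\bH\eta\|\lesssim\|\Lambda^{1/2}u\|$.

For $k\ge1$ let $\theta:=\min\{\Lambda,k\}^{1/2}$ and $\theta_1:=\min\{\jx,k\}^{1/2}$. Then $|\nabla\theta|\le1$, and by \eqref{eq:phi} the operator $V^*\theta-\theta_1V^*$ is bounded uniformly in $k$. Therefore $\|V^*\theta\eta\|\lesssim\|\eta\|$. By \eqref{eq:coercH} and the IMS formula,
$$
\|\theta\eta\|_B^2\lesssim|(\theta^2\eta,\bH\eta)|+\|\eta\|^2\lesssim\|\theta\eta\|\|\Lambda^{1/2}u\|+\|u\|^2 .
$$
It remains to let $k\to\infty$.
\end{proof}

\begin{proposition}\label{eff}
The form $U:=U_{0,0}$ satisfies Assumption \ref{ass:u} with $\gamma$ from \eqref{eq:gamma}. For small $B$ and all $\kappa\ge0$,
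\begin{equation}\label{eq:compare}
-CB\jx^{-3}\le U_{B,\kappa}-U\le C(B+\kappa^2)\jx^{-3}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{First step. The term $V^*Y$.} Let $\Omega_1(X,x)$ and $\Omega_2(X,x)$ be antisymmetric in $X$, and let $M_i:=\sup_x\|\jX^3\Omega_i(\cdot,x)\|$. Then
\begin{equation}\label{eq:exch}
\begin{split}
\big(\cA(\Omega_1f),\cA(\Omega_2g)\big)={}&\int\big(\Omega_1(\cdot,x),\Omega_2(\cdot,x)\big)\overline{f(x)}g(x)\,dx\\
&+O\big(M_1M_2\|\jx^{-3}f\|\|\jx^{-3}g\|\big).
\end{split}
\end{equation}
Indeed, the remainder consists of $Z$ exchange integrals. In each of them the argument of $f$ is one of the $X$-variables of $\Omega_2$, and the argument of $g$ is one of those of $\Omega_1$. So the bound follows from the Schwarz inequality.

Consequently $(f,V^*Yg)$ is the sum of $(f,v_Bg)$, where $v_B(x):=(\Phi_B,I(\cdot,x)\Phi_B)$, and of a form bounded by $C\|\jx^{-3}f\|\|\jx^{-3}g\|$. By \eqref{eq:phi} the latter form differs from its value at $B=0$ by at most $CB\|\jx^{-3}f\|\|\jx^{-3}g\|$. The electron density of $\Phi_0$ is radial, so by Newton's theorem $v_0$ decays faster than any power. By parity $(\Phi_B,D\Phi_B)=0$, so \eqref{eq:phi} and \eqref{eq:dipole} give $|v_B-v_0|\lesssim B\jx^{-3}$.

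Together with \eqref{eq:Y} this proves Assumption \ref{ass:u}(a). Part (c) follows from \eqref{eq:schur}, which gives $q[f]=\bH_0[Vf-R(0)Yf]>0$ for $f\ne0$.

\emph{Second step. Proof of \eqref{eq:compare}.} We have $0\le R(0)-R(\kappa)\lesssim\kappa^2$. By the first step it therefore suffices to compare $Y^*R(0)Y$ for the fields $B$ and $0$. Let $\eta_B:=R_B(0)Y_Bf$ and $\eta_0:=R_0(0)Y_0f$, and write $\simeq$ for equality up to $O(B\|\jx^{-3/2}f\|^2)$. We use Lemma \ref{weight}, \eqref{eq:Y} and $V_B^*\eta_B=V_0^*\eta_0=0$ to get
$$
(\eta_B,Y_Bf)\simeq(\eta_B,\bH_0\eta_0),\qquad(Y_0f,\eta_0)\simeq(\bH_B\eta_B,\eta_0).
$$
Let $\psi_B,\psi_0$ be the first components of $\eta_B,\eta_0$, and let $A_j:=A(x_j)$. The spin term and $E_Z(B)-E_Z(0)$ are $O(B)$. Integrating by parts we find
$$
(\bH_B\eta_B,\eta_0)-(\eta_B,\bH_0\eta_0)\simeq\sum_j\Big(\big((p_j+A_j)\psi_B,A_j\psi_0\big)+(A_j\psi_B,p_j\psi_0)\Big).
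$$
Since $|A_j|\le B\Lambda$, Lemma \ref{weight} and \eqref{eq:Y} with $t=1/2$ show that these integrals converge absolutely and are $O(B\|\jx^{-3/2}f\|^2)$. The absolute convergence also justifies the integration by parts, by means of a cutoff. This proves \eqref{eq:compare}.

\emph{Third step. Proof of Assumption \ref{ass:u}(b).} Let $B=0$. By the first step, $v+V^*Y$ contributes $O(\|wf\|n(g))$ to $U(f,g)$. Put
$$
\Xi_k:=(H_Z(0)-E_Z(0))^{-1}D_k\Phi_0\perp\Phi_0 .
$$
By Agmon's argument these functions decay exponentially in $H^1$. By rotation invariance $(D_k\Phi_0,\Xi_l)=\gamma\delta_{kl}$. With $g_k:=(e_k\cdot x)\jx^{-3}g$ we define the polarized state
$$
\zeta:=\Big(\cA\sum_{k=1}^3\Xi_k\otimes g_k,\ 0\Big).
$$
We have $H_N(0)-E_Z(0)=(H_Z(0)-E_Z(0))-\Delta_x+I+v$ and $\|\nabla g_k\|\lesssim n(g)$. Hence \eqref{eq:dipole} gives, for every $\eta$ in the form domain,
$$
\bH(\eta,\zeta)=(\eta,Yg)+O\big(\|\eta\|_0\,n(g)\big).
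$$
We take $\eta=R(0)Yf$. By Lemma \ref{weight},
$$
(f,Y^*R(0)Yg)=(Yf,\zeta)+(Vf',\zeta)+O\big(\|wf\|n(g)\big),\qquad\|f'\|\lesssim\|wf\| .
$$
Since $\Xi_k\perp\Phi_0$, \eqref{eq:exch} shows that $(Vf',\zeta)=O(\|wf\|n(g))$. By \eqref{eq:exch} and \eqref{eq:dipole},
$$
(Yf,\zeta)=\int\big(\gamma\jx^{-4}+O(\jx^{-5})\big)\overline fg\,dx+O\big(\|wf\|n(g)\big).
$$
This proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{scatt} and Theorems \ref{main} and \ref{main0}}

We first show that the scattering length of the atom is that of $U$.

\begin{proof}[Proof of Proposition \ref{scatt}]
Let $B=0$ and $f_1:=a_0-a_1\jx^{-1}$. After a projection we may assume that $\Psi$ has $S_3=-1/2$. Identity \eqref{eq:inter} holds for $f_1$ in the sense of distributions, and its right side is square-integrable. Since $H_N(0)$ is essentially self-adjoint on smooth functions of compact support, a solution $\Psi$ exists if and only if
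$$
\bH(Vf_1+Vg+\eta)=0
$$
for some $g\in H^2$ and some $\eta=P\eta\in\dom\bH$. (The second component of such a solution vanishes automatically.) Applying $P$ and $V^*$, we see that this equation is equivalent to
$$
\eta=-R(0)Y(f_1+g),\qquad(-\Delta+U)(f_1+g)=0 .
$$
Any $g\in H^1$ solving the last equation lies in $H^2$, because $U(f_1+g)\in L_2$ by Hardy's inequality and \eqref{eq:Y}. So the admissible pairs $(a_0,a_1)$ are those of Proposition \ref{zero}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main0}]
Let $T_m^\pm$ be the operators of Theorem \ref{main1} with $U$ from Proposition \ref{eff} and $\tau=\pm3C$, where $C$ is the constant in \eqref{eq:compare}. Let $\mathfrak n_\kappa(T)$ be the dimension of the spectral subspace of $T$ for $(-\infty,-\kappa^2)$. The last form in \eqref{eq:schur} is positive. Hence the variational principle and \eqref{eq:compare} give, for every $m\in\Z$,
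$$
\mathfrak n_\kappa(T_m^+)\le\mathfrak n_\kappa\big((H_N(B)-E_Z(B))|_{\mathcal H_m}\big)\le\mathfrak n_\kappa(T_m^-).
$$
The second inequality holds for all $\kappa\ge0$, and the first for $\kappa^2\le2B$. By Theorem \ref{main1} and $\beta<2$, all $T_m^\pm$ are bounded from below by $-2B$ for small $B$. So the restriction on $\kappa$ is harmless, and all assertions about the spaces $\mathcal H_m$ follow from Theorem \ref{main1}.

It remains to exclude the other values of $S_3$, which are half-integers since $\Phi_0$ has spin zero. The operator $H_N(B)-2BS_3$ commutes with spin rotations. Thus the spectrum for $S_3=1/2$ is that for $S_3=-1/2$ shifted by $2B$, and it lies in $[E_Z(B),\infty)$. If $|S_3|\ge3/2$, then $J^*\psi=0$, and Lemma \ref{gap} gives $H_N(B)\ge E_Z(B)+\delta_1$ on that subspace.
\end{proof}

\end{document}
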